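\documentclass[aps,pre,twocolumn,showkeys]{revtex4-2}

\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Chebyshev-polynomial expansion with error bounds for the localization length and the density of states of non-Hermitian models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We modify the Chebyshev-polynomial expansion of Hatano and Feinberg for non-Hermitian models so that its error can be bounded independently of the system size.
We first find the sharpest kernel that keeps the density of states non-negative for every matrix.
For open chains with arbitrary hopping and a random potential of bounded probability density, the $N$th order then gives the inverse localization length with mean error $O(1/N)$, uniformly in the complex energy and despite the skin effect.
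For an arbitrary matrix perturbed by Gaussian noise of strength $\sigma$, a nonlinear resummation of the unperturbed moments gives the logarithmic potential with truncation error at most $12/(\sigma N)^2$.
No algorithm based on matrix-vector multiplication can improve this by more than a constant factor.
The density of states of a large perturbed matrix follows to accuracy $\varepsilon$ from $O(\sigma^{-1}\varepsilon^{-3})$ multiplications.
As far as we know, guarantees of this kind were previously available only for normal matrices.
\end{abstract}

\keywords{Anderson localization, Kernel polynomial method, Non-Hermitian matrices}

\maketitle

\section{Introduction}
\label{sec1}

Non-Hermitian matrices describe waves in media with gain and loss, open quantum systems, and directed transport in random environments~\cite{HN96}.
Two of their basic characteristics are the density of states $\rho$ in the complex energy plane and, for chains, the inverse localization length $\kappa$.
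For an $L\times L$ matrix $H$, both follow from the logarithmic potential
\begin{align}\label{eqU}
U(z)=\frac1L\ln|\det(H-z)|.
\end{align}
The former is $\rho=\nabla^2U/2\pi$, while the latter differs from $U$ by a constant according to the Thouless formula~\cite{Thouless72,Derrida00}.

When $L$ is very large, often the only affordable operation is the multiplication of a vector by $H$ or $H^\dag$.
For Hermitian matrices, the kernel-polynomial method~\cite{Weisse06} extracts $\rho$ from such multiplications, and $O(1/\varepsilon)$ of them provably give accuracy $\varepsilon$ for large $L$~\cite{Braverman22}.
Musco \textit{et al.}~\cite{Musco26} recently extended this guarantee to normal matrices, those that commute with their adjoints, and showed that it is optimal.

Most non-Hermitian Hamiltonians, however, are not normal.
Hatano and Feinberg~\cite{HF16} treated them by combining the Chebyshev expansion with Hermitization~\cite{FZ97}.
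They obtained series for $\kappa$ and $\rho$, and examined the convergence numerically.
Chen, Song and Lado~\cite{Chen23} extended the approach to many-body spectral functions, using the Jackson kernel of the Hermitian method; see also Ref.~\cite{Antao26}.
They remarked that the error is difficult to quantify, and found that the skin effect can require an order of expansion exponentially large in $L$.

In the present paper, we construct expansions that use the same recursion as Ref.~\cite{HF16} and come with explicit error bounds.
For random chains, we bound the error in the inverse localization length itself, Eq.~\eqref{eqChain}.
For arbitrary matrices, we show that no size-independent guarantee is possible unless the problem is regularized.
We therefore ask for the potential and the density of states of $H+\sigma G$, where $G$ is a Gaussian matrix of norm close to $2$ and $\sigma$ is as small as we please.
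Our main results are the bounds~\eqref{eqMain} and~\eqref{eqDOS} for these quantities, which assume nothing about $H$ except its normalization, and the lower bounds~\eqref{eqLow1} and~\eqref{eqLow2} on the cost of any competing algorithm.

Regularization by Gaussian noise is due to \'Sniady~\cite{Sniady02}, and underlies the diagonalization algorithm of Banks \textit{et al.}~\cite{Banks23} for dense matrices.
We use Zhong's formula~\cite{Zhong21} for the regularized potential in the limit of large matrices.
It is also known~\cite{Haagerup07,Rogers10} that a constant imaginary shift of the Hermitized matrix corresponds to adding a ratio of two Gaussian matrices.
That perturbation has a norm that grows with $L$, whereas ours stays small.

The paper is arranged in the following way.
Section~\ref{sec2} reviews the expansion of Ref.~\cite{HF16} and introduces our kernel.
We apply it to chains in Section~\ref{sec3} and to arbitrary matrices in Section~\ref{sec4}, each time with an analytic demonstration.
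Section~\ref{sec5} gives the lower bounds.
Longer calculations are in the Appendices.
We assume exact arithmetic throughout and report no numerical experiments.

\section{The Chebyshev-polynomial method for non-Hermitian matrices}
\label{sec2}

\subsection{Method of Hermitization}
\label{sec2.1}

Let $A=H-z$, with the energy scale chosen so that $\|A\|\le1$ for all $z$ of interest.
The Hermitized matrix
\begin{align}
\cH=\begin{pmatrix}0&A\\A^\dag&0\end{pmatrix}
\end{align}
has the eigenvalues $\pm\xi_i$, where $\xi_1,\dots,\xi_L$ are the singular values of $A$.
We denote their normalized distribution on $[0,1]$ by $\omega$, and define
\begin{align}\label{eqlambda}
\lambda(s)=\frac12\int\ln(\xi^2+s)\,d\omega(\xi),
\end{align}
so that $U=\lambda(0)$.
The recursion $T_{n+1}(\cH)=2\cH T_n(\cH)-T_{n-1}(\cH)$ generates the moments
\begin{align}
\mu_{2m}(z)=\int T_{2m}\,d\omega=\frac1L\tr T_{2m}\bigl(\sqrt{A^\dag A}\bigr).
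\end{align}
In terms of them, the expansion of Ref.~\cite{HF16}, truncated at an even order $N$, reads
\begin{align}\label{eqHF}
U(z)\simeq-\ln2-\sum_{m=1}^{N/2}\frac{(-1)^m}{m}\mu_{2m}(z).
\end{align}

The truncation has a defect already for $L=1$.
By Gauss's law, the weight that it assigns to a disk of radius $\xi=\sin\theta$ around the eigenvalue is
\begin{align}
2\tan\theta\sum_{m=1}^{N/2}\sin2m\theta=1-\frac{\cos[(N+1)\theta]}{\cos\theta}.
\end{align}
This is negative at $\theta=2\pi/(N+1)$ for $N\ge4$, and its oscillation does not decay as $N$ grows.

\subsection{A positive kernel}
\label{sec2.2}

Let $q(y)$ be a polynomial with $\int_0^1q\,dy=1$.
We replace $\frac12\ln u$, where $u=\xi^2$, by
\begin{align}\label{eqell}
\ell(u)=\frac12\int_0^1q(y)\ln\max(u,y)\,dy.
\end{align}
Since $2u\ell'(u)=\int_0^uq\,dy$, this is a polynomial on $[0,1]$, one degree higher than $q$.
Every polynomial that agrees with $\frac12\ln u$ in value and slope at $u=1$ has this form.
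The corresponding approximation to the potential is
\begin{align}\label{eqUN}
U_N(z)=\frac1L\tr\ell(A^\dag A)=\sum_{m=0}^{N/2}c_m\mu_{2m}(z),
\end{align}
where $\ell(\xi^2)=\sum_mc_mT_{2m}(\xi)$.

{\em The density $\nabla^2U_N/2\pi$ is non-negative for every matrix if and only if $q\ge0$ on $[0,1]$.}
The condition is necessary because the density is $q(|z-E|^2)/\pi$ for the $1\times1$ matrix $H=E$.
To see that it is sufficient, take $s\ge0$ and let $B(z)$ be the $2L\times L$ matrix with the blocks $H-z$ and $\sqrt s\,I$.
Its singular values are $(\xi_i^2+s)^{1/2}$.
The norm of its $j$th exterior power is the product of the $j$ largest of them, and hence
\begin{align}\label{eqWedge}
&\frac12\sum_i\ln\max(\xi_i^2+s,y)\nonumber\\
&\quad=\max_{0\le j\le L}\left[\ln\|\wedge^jB(z)\|+\frac{L-j}{2}\ln y\right].
\end{align}
The logarithm of the norm of a holomorphic matrix function is subharmonic.
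This property survives the maximum and the average with $q\ge0$.
Setting $s=0$ proves the claim.

Positivity also controls the error.
From $u\le\max(u,y)\le u+y$ and the concavity of the logarithm, we have
\begin{align}\label{eqSandwich}
\tfrac12\ln u\le\ell(u)\le\tfrac12\ln(u+b),
\qquad b=\int_0^1y\,q(y)\,dy.
\end{align}
The number $b$ is the mean squared radius over which an isolated eigenvalue is smeared, so the best kernel is the one that minimizes $b$.
The same criterion defines the Jackson kernel in the Hermitian case~\cite{Weisse06,Raikov24}.

Let $N=4k-2$, so that $q$ has degree at most $2k-2$.
Let $y_1<\dots<y_k$ be the zeros of the Legendre polynomial $P_k(1-2y)$.
Gauss quadrature at these points has positive weights $g_i$ and is exact for both $q$ and $yq$.
Therefore
\begin{align}
b=\sum_ig_iy_iq(y_i)\ge y_1\sum_ig_iq(y_i)=y_1,
\end{align}
with equality for
\begin{align}\label{eqKernel}
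q(y)\propto\left[\frac{P_k(1-2y)}{y-y_1}\right]^2.
\end{align}
We use this kernel from now on.
The first zero of $P_k(\cos\theta)$ lies below $j_0/(k+\frac12)$, where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$~\cite{Szego}.
Since $y=\sin^2(\theta/2)$, we obtain
\begin{align}\label{eqb}
b<\frac{4j_0^2}{(N+4)^2}<\frac{23.2}{N^2}.
\end{align}

\section{Method for the inverse localization length of non-Hermitian chains}
\label{sec3}

\subsection{Chebyshev-polynomial expansion and its error}
\label{sec3.1}

Consider the open chain
\begin{align}\label{eqH}
H&=\sum_{x=1}^{L-1}\bigl(t_x|x+1\rangle\langle x|+t'_x|x\rangle\langle x+1|\bigr)\nonumber\\
&\quad+\sum_{x=1}^LV_x|x\rangle\langle x|
\end{align}
with bounded complex elements and $t_x\ne0$.
We assume that the variables $\re V_x$ are independent of each other and of the remaining parameters, and that their probability densities do not exceed $p_{\max}$.
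The hopping amplitudes and $\im V_x$ are otherwise arbitrary.
The end-to-end Green's function defines the inverse localization length,
\begin{align}\label{eqkappa}
\kappa(z)=-\frac1L\ln\bigl|\langle L|(z-H)^{-1}|1\rangle\bigr|=U(z)-\ln|\tau|,
\end{align}
where $\ln|\tau|=L^{-1}\sum_x\ln|t_x|$.

The determinant of a tridiagonal matrix depends on the hopping only through the products $t_xt'_x$.
As is familiar from the imaginary gauge transformation~\cite{HN96}, we may thus replace both $t_x$ and $t'_x$ by $\sqrt{t_xt'_x}$ without changing $U$.
The resulting matrix $\tilde H$ is complex symmetric, though in general not normal.
We normalize it so that $\|\tilde H-z\|\le1$, compute its moments $\tilde\mu_{2m}$, and put
\begin{align}\label{eqkappaN}
\kappa_N(z)=\sum_{m=0}^{N/2}c_m\tilde\mu_{2m}(z)-\ln|\tau|.
\end{align}

Equation~\eqref{eqSandwich} gives $0\le\kappa_N-\kappa\le\lambda(b)-\lambda(0)$ for each sample, where $\lambda$ now refers to $A=\tilde H-z$.
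We show in Appendix~\ref{appA} that the symmetry of $A$ implies
\begin{align}\label{eqWegner}
\E\,\frac{d}{d\eta}\lambda(\eta^2)=\E\,\frac1L\tr\frac{\eta}{A^\dag A+\eta^2}\le\pi p_{\max}
\end{align}
for all $\eta>0$, where $\E$ denotes the average.
Integrating from $0$ to $\sqrt b$ and using Eq.~\eqref{eqb}, we arrive at
\begin{align}\label{eqChain}
\kappa_N(z)\ge\kappa(z),\qquad
\E\bigl[\kappa_N(z)-\kappa(z)\bigr]\le\frac{16\,p_{\max}}{N}.
\end{align}
This holds for every length $L$ and every $z$ in the normalized range, inside or outside the spectrum.

The function $\kappa_N$ is a polynomial of degree $N$ in $\re z$ and $\im z$, so its values on a grid of $(N+1)^2$ points determine it everywhere.
We also note that Appendix~\ref{appA} does not use the geometry of a chain.
The same bound therefore holds for $U_N-U$ in any complex symmetric model with such a potential, in any dimension.

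\subsection{Demonstration}
\label{sec3.2}

Let us check that the series~\eqref{eqHF}, applied to $H$ itself, obeys no such bound.
Take the one-way chain $t_x=t$, $t'_x=0$ with $0<t\le1/2$, and suppose that $|V_x-z|\le t/2$ for all $x$.
The matrix is triangular, so $U\le\ln(t/2)$ and $\kappa\le-\ln2$ in the limit $L\to\infty$.
The negative sign means amplification along the chain.

Now close the chain into a ring.
This is a change of rank one, and it does not affect any fixed moment as $L\to\infty$.
All singular values of the ring are at least $t/2$, and Eq.~\eqref{eqHF} converges uniformly in that range.
The determinant of the ring is $\prod_x(V_x-z)\pm t^L$, and so its potential tends to $\ln t$.

If we let $L\to\infty$ and then $N\to\infty$, the series~\eqref{eqHF} for the open chain therefore gives $\kappa=0$, an error of at least $\ln2$.
The expansion~\eqref{eqkappaN}, for which $\tilde H$ is diagonal, converges to the correct value in the same order of limits.

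\section{Method for the density of states of arbitrary matrices}
\label{sec4}

\subsection{Chebyshev-polynomial expansion of the potential}
\label{sec4.1}

We now let $H$ be any matrix with $\|H-z\|\le1$, for example an interacting many-body Hamiltonian.
Let $G$ have independent complex Gaussian elements of mean zero and variance $1/L$, and let $0<\sigma\le1/6$.
We denote by $U_\sigma$ and $\rho_\sigma$ the potential and the eigenvalue distribution of one sample of $H+\sigma G$.
The dense matrix $G$ is never generated in the algorithm.

The large-$L$ formula of Ref.~\cite{Zhong21} for $U_\sigma$ can be written as
\begin{align}\label{eqLambda}
\Lambda(z)=\max_{s\ge0}\left[\lambda(s)-\frac{s}{2\sigma^2}\right],
\end{align}
where $\lambda$ refers to the unperturbed matrix.
The maximum is attained at some $s\le\sigma^2$, because $\lambda'(s)\le1/(2s)$.
We need the finite-size version
\begin{align}\label{eqFinite}
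\E\,|U_\sigma(z)-\Lambda(z)|\le\frac{\ln(2L+2)}{L}.
\end{align}
We derive this auxiliary estimate in Appendix~\ref{appB} for completeness; see Ref.~\cite{Vogel21} for related estimates.

The shift $s$ in Eq.~\eqref{eqLambda} can be zero, so the formula still contains a singular logarithm.
The key observation is that, by Eq.~\eqref{eqSandwich}, truncation does no more harm than an increase of $s$ by about $b$.
The maximization absorbs such an increase at a cost that does not depend on the matrix.

To cover the range $0\le u\le1+\sigma^2$, we stretch the kernel slightly:
\begin{align}
\ell_\sigma(u)=\ell\left(\frac{u}{1+\sigma^2}\right)+\frac12\ln(1+\sigma^2).
\end{align}
By Eq.~\eqref{eqb}, this function satisfies Eq.~\eqref{eqSandwich} with $b$ replaced by $\beta=24/N^2$.
We define the coefficients $c_m(s)$, which are independent of $H$ and $z$, by $\ell_\sigma(\xi^2+s)=\sum_mc_m(s)T_{2m}(\xi)$.
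Our expansion is
\begin{align}\label{eqLambdaN}
\Lambda_N(z)=\max_{0\le s\le\sigma^2}\left[\sum_{m=0}^{N/2}c_m(s)\mu_{2m}(z)-\frac{s}{2\sigma^2}\right].
\end{align}
One set of moments serves for all values of $\sigma$.
By Eq.~\eqref{eqWedge}, $\Lambda_N$ is a continuous maximum of subharmonic functions, and so its density of states is non-negative.

In order to bound the error, we introduce
\begin{align}
\Lambda^\beta=\max_{s\ge0}\left[\lambda(s+\beta)-\frac{s}{2\sigma^2}\right].
\end{align}
Equation~\eqref{eqSandwich} gives $\Lambda\le\Lambda_N\le\Lambda^\beta$.
Taking $s+\beta$ as the new variable gives $\Lambda^\beta\le\Lambda+\beta/(2\sigma^2)$.
We thus have, for every matrix,
\begin{align}\label{eqTrunc}
\Lambda\le\Lambda_N\le\Lambda^\beta\le\Lambda+\frac{12}{(\sigma N)^2}.
\end{align}

For large matrices, we estimate the moments as
\begin{align}
\hat\mu_{2m}=\frac{1}{RL}\sum_{r=1}^R\langle r|T_{2m}\bigl(\sqrt{A^\dag A}\bigr)|r\rangle,
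\end{align}
where the elements of the vectors $|r\rangle$ are independent uniformly random phase factors.
This takes $RN$ multiplications and the memory of a few vectors.
We mark with a hat the quantities computed in this way.

The numbers $\hat\mu_{2m}$ are the exact moments of a probability distribution $\hat\omega$ on $[0,1]$, to which Eq.~\eqref{eqTrunc} also applies.
Thus $\hat\Lambda_N$ lies at most $12/(\sigma N)^2$ below $\hat\Lambda^\beta$, and $\Lambda$ lies at most the same amount below $\Lambda^\beta$.
Since $\hat\lambda-\lambda$ vanishes as $s\to\infty$, it follows that
\begin{align}\label{eqMC}
|\hat\Lambda_N-\Lambda|\le\frac{12}{(\sigma N)^2}+\int_\beta^\infty|\hat\lambda'(s)-\lambda'(s)|\,ds.
\end{align}

Here $\hat\lambda'$ is an unbiased estimate of $\lambda'=L^{-1}\tr F$ with $F=\frac12(A^\dag A+s)^{-1}$.
The spectrum of $F$ lies in an interval of half-width $\Delta=[s^{-1}-(1+s)^{-1}]/4$, and so the variance of $\langle r|F|r\rangle$ is $\sum_{i\ne j}|F_{ij}|^2\le L\Delta^2$.
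The mean of the integral in Eq.~\eqref{eqMC} is hence at most $\ln(1+1/\beta)/(4\sqrt{RL})$.
Using $1+1/\beta\le N^2$ and Eq.~\eqref{eqFinite}, we arrive at
\begin{align}\label{eqMain}
&\E\,|\hat\Lambda_N(z)-U_\sigma(z)|\le\delta,\nonumber\\
&\delta=\frac{12}{(\sigma N)^2}+\frac{\ln(2L+2)}{L}+\frac{\ln N}{2\sqrt{RL}}.
\end{align}
For large $L$, one vector and $O(1/(\sigma\sqrt\delta))$ multiplications therefore give accuracy $\delta$.

\subsection{Computing the density of states}
\label{sec4.2}

Let us take $\|H\|\le1/8$ and $\sigma\le1/24$.
Then $\rho_\sigma$ is supported in $|z|\le1/4$ unless $\|G\|>3$, which is exponentially improbable for large $L$.
We measure the error by
\begin{align}\label{eqd}
d(\rho,\rho')=\sup_f\left|\int f\,d\rho-\int f\,d\rho'\right|,
\end{align}
where $f$ runs over the functions with $|f(z)-f(z')|\le|z-z'|$ that vanish for $|z|\ge1/2$.
For probability distributions in $|z|\le1/4$, this is the earth mover's distance used in Refs.~\cite{Braverman22,Musco26}.

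Suppose that $\delta\le1/16$, and take the square grid
\begin{align}
z_j=h(j+\zeta_0),\qquad h=\sqrt\delta,
\end{align}
where $j$ runs over the Gaussian integers and $\zeta_0$ is uniformly random in the unit square.
Write $(De)_j=e_{j+1}+e_{j-1}+e_{j+i}+e_{j-i}-4e_j$ for the lattice Laplacian.
Our estimate $\hat\rho$ puts the weight
\begin{align}\label{eqWeights}
\frac{1}{2\pi}(D\hat\Lambda_N)_j
\end{align}
on each point with $|z_j|<1/2$.
No recursion for derivatives of the moments is needed.

We first consider the weights obtained from the exact potential $U_\sigma$.
They are $\int K\bigl((z_j-E)/h\bigr)\,d\rho_\sigma(E)$, where
\begin{align}
K(\zeta)=\frac1{2\pi}\ln|1-\zeta^{-4}|.
\end{align}
As shown in Appendix~\ref{appC}, this function satisfies
\begin{align}\label{eqK}
\sum_jK(j+\zeta)=1,\qquad\int|\zeta|\,|K(\zeta)|\,d^2\zeta<\frac32.
\end{align}
By the first relation, an eigenvalue $E$ contributes the error $\sum_j[f(z_j)-f(E)]K(\zeta_j)$ to Eq.~\eqref{eqd}, where $\zeta_j=(z_j-E)/h$.
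For every $f$, its modulus is at most $h\sum_j|\zeta_j||K(\zeta_j)|$.
By the second relation, the average of this over $\zeta_0$ is less than $3h/2$.

We next include the errors $e_j=\hat\Lambda_N(z_j)-U_\sigma(z_j)$.
After summation by parts, they contribute $\sum_j(Df)_je_j/2\pi$.
We have $|(Df)_j|\le4h$, and only the points with $|z_j|<3/4$ enter, of which there are fewer than $\pi/h^2$.
By Eq.~\eqref{eqMain}, the mean of the supremum over $f$ is at most $2\delta/h$.
Adding the two parts, we obtain
\begin{align}\label{eqDOS}
\E\,d(\hat\rho,\rho_\sigma)\le\frac{3h}{2}+\frac{2\delta}{h}<4\sqrt\delta.
\end{align}

Accuracy $\varepsilon$ thus takes $O(\varepsilon^{-2})$ runs of order $N=O(1/(\sigma\varepsilon))$.
One vector per run suffices once $L$ exceeds a constant times $\varepsilon^{-4}\ln^2N$.
The total is then $O(\sigma^{-1}\varepsilon^{-3})$ multiplications, however large the matrix is.

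Discretization and sampling can make some of the weights~\eqref{eqWeights} negative.
We may then replace $\hat\rho$ by the probability distribution on the grid that is closest to it in the distance $d$.
Since rounding $\rho_\sigma$ to the grid moves it by less than $h$, the triangle inequality bounds the new error by $2d(\hat\rho,\rho_\sigma)+h$.

\subsection{Demonstration}
\label{sec4.3}

For $H=0$, all singular values equal $|z|$.
The maximum in Eq.~\eqref{eqLambda} is at $s=\sigma^2-|z|^2$ for $|z|<\sigma$, which gives $\Lambda=\ln\sigma+(|z|^2-\sigma^2)/(2\sigma^2)$.
This is the potential of the circular law, with the uniform density $1/(\pi\sigma^2)$.

The following example shows how the noise acts on small singular values.
Suppose that $\omega$ consists of a weight $p_0$ at $\xi_0$ and a remainder $\omega'$, with
\begin{align}\label{eqCond}
\xi_0^2\le2p_0\sigma^2,\qquad\int\frac{d\omega'}{\xi^2}\le\frac1{2\sigma^2}.
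\end{align}
Using $\frac12\ln(\xi^2+s)\le\ln\xi+s/(2\xi^2)$ for $\omega'$, we are left with the maximum of $\frac12p_0\ln(\xi_0^2+s)-s/(4\sigma^2)$, which is at $\xi_0^2+s=2p_0\sigma^2$.
Hence
\begin{align}\label{eqAtom}
\int\ln\xi\,d\omega\le\Lambda\le\int\ln\xi\,d\omega'+\frac{p_0}{2}\ln(2p_0\sigma^2),
\end{align}
where the first inequality holds for every $\omega$.
For $p_0=0$, the noise leaves the potential unchanged.
For $p_0>0$, it effectively lifts the small singular values to at most $\sigma\sqrt{2p_0}$, which can be far below $\sigma$.
This is the origin of the lower bounds that we derive next.

\section{Lower bounds on the number of multiplications}
\label{sec5}

Consider any algorithm that accesses $H$ through $Q\ge1$ multiplications by $H$ or $H^\dag$.
It may choose each vector at random and on the basis of earlier results.
We require it to succeed with probability at least $2/3$ for every normalized matrix of every sufficiently large size.

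We claim that there is an absolute constant $c>0$ with the following two properties.
{\em Finding $U_\sigma(0)$ to accuracy $\delta\le1/3$ requires}
\begin{align}\label{eqLow1}
Q\ge\frac{c}{\sigma\sqrt\delta}.
\end{align}
{\em For $\sigma\le\varepsilon\le c/\ln(1/\sigma)$, finding $\rho_\sigma$ to accuracy $\varepsilon$ requires}
\begin{align}\label{eqLow2}
Q\ge\frac{c}{\sigma\varepsilon\sqrt{\ln(1/\sigma)}}.
\end{align}

Following the strategy of Refs.~\cite{Chewi24,Musco26}, we use two spectra with equal low-order moments.
Let $m=4Q$, and for $j=-m,\dots,m-1$ put
\begin{align}
\vartheta_j^+=\frac{\pi j}{m},\qquad\vartheta_j^-=\frac{\pi(j+1/2)}{m}.
\end{align}
Let $\nu_\pm$ give the weight $F_m(\vartheta_j^\pm)/(2m)$ to the point $a=\sin(\vartheta_j^\pm/2)$, where
\begin{align}
F_m(\vartheta)=\frac{\sin^2(m\vartheta/2)}{m\sin^2(\vartheta/2)}
\end{align}
is the Fej\'er kernel, a trigonometric polynomial of degree $m-1$ and mean $1$.
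Both distributions are even, since $F_m(-\pi)=0$.
An average over $2m$ equally spaced angles is exact below degree $2m$.
Therefore $\nu_\pm$ are probability distributions whose moments agree up to order $2m$, and their second moment is $1/(2m)$.

The two differ near the origin.
The distribution $\nu_-$ is supported on $|a|\ge1/(2m)$, while $\nu_+$ has the weight $1/2$ at $a=0$.
The other points of $\nu_+$ satisfy $|j|\le m|a|\le\pi|j|/2$ and have weights at most $1/(2j^2)$.
Since $\sum_{j\ge1}j^{-2}\ln(\pi j/2)<2$, we have
\begin{align}\label{eqLogs}
\int\ln|a|\,d\nu_-&\ge-\ln(2m),\nonumber\\
\int_{a\ne0}\ln|a|\,d\nu_+&\le2-\tfrac12\ln m.
\end{align}

Let $S_\pm$ be real symmetric matrices with uniformly random eigenvectors and the eigenvalue distributions $\nu_\pm$, the multiplicities being rounded to integers.
We show in Appendix~\ref{appD} that the results of $Q$ multiplications by $S_+$ and by $S_-$ become statistically indistinguishable as the size grows.
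The rounding does not affect $\Lambda$ in this limit, because $\Lambda^\beta$ is continuous in $\omega$ and approximates $\Lambda$ uniformly as $\beta\to0$.

To prove Eq.~\eqref{eqLow1}, take $H_\pm=S_\pm\oplus I$, where $S_\pm$ occupies the fraction $p=3\delta$ of the dimension.
Suppose that $p\sigma^2m^2\le e^{-16}$.
For $H_+$, the condition~\eqref{eqCond} holds with $\xi_0=0$ and $p_0=p/2$, because $1+pm^2\le1/(2\sigma^2)$.
Equations~\eqref{eqAtom} and~\eqref{eqLogs} then give
\begin{align}
\Lambda_--\Lambda_+\ge p\left[\frac14\ln\frac1{p\sigma^2m^2}-2-\ln2\right]>3\delta.
\end{align}
By Eq.~\eqref{eqFinite}, an estimate of $U_\sigma(0)$ to accuracy $\delta$ would distinguish $S_+$ from $S_-$, which is impossible.
Hence $p\sigma^2m^2>e^{-16}$, and this is Eq.~\eqref{eqLow1}.

For the density of states, we use $S_\pm$ to close a one-way ring.
Let $\mathcal C(S)$ be the $n\times n$ block matrix with $hI$ on the superdiagonal, $S$ in the lower-left corner, and zeros elsewhere.
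Each eigenvalue $a$ of $S$ produces the $n$ eigenvalues that solve $w^n=h^{n-1}a$.
For $h=1$ and $2^n\ge2m$, all eigenvalues of $\mathcal C(S_-)$ have $|w|\ge1/2$, whereas half of those of $\mathcal C(S_+)$ vanish.
{\em Without noise, therefore, no size-independent number of multiplications determines the density of states even to a fixed small accuracy.}
With noise, an array of many small rings yields Eq.~\eqref{eqLow2}; see Appendix~\ref{appE}.

\section{Summary}
\label{sec6}

We have obtained Chebyshev-polynomial expansions for non-Hermitian models whose truncation errors are bounded independently of the system size.
The kernel~\eqref{eqKernel} makes the density of states non-negative.
For open chains with a random potential of bounded probability density, it gives the inverse localization length with the error~\eqref{eqChain}.
That bound does not cover purely discrete disorder, such as the random-sign chain studied in Ref.~\cite{HF16}.

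The expansion~\eqref{eqLambdaN} applies to every matrix.
It describes the nearby matrix $H+\sigma G$, whose spectrum may differ considerably from that of $H$; we have shown that some such concession is unavoidable.
Its cost for the potential at one energy is optimal up to a constant factor.

For the density of states, the order of each run is within a factor $O(\sqrt{\ln(1/\sigma)})$ of the lower bound~\eqref{eqLow2} in its range of validity.
That bound also shows that the problem is harder than for normal matrices, where $O(1/\varepsilon)$ multiplications suffice~\cite{Musco26}.
Our algorithm needs $O(\varepsilon^{-2})$ runs, however, and we do not know whether this number can be reduced.

\appendix

\section{Derivation of Equation~\eqref{eqWegner}}
\label{appA}

We adapt Wegner's idea~\cite{Wegner81} of averaging over the potential at one site.
Consider
\begin{align}
(\eta+i\cH)^{-1}=(\eta-i\cH)(\eta^2+\cH^2)^{-1}.
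\end{align}
Its $2\times2$ block at the site $x$ has the form
\begin{align}
g=\begin{pmatrix}\gamma'&-i\chi\\-i\chi^\ast&\gamma\end{pmatrix},
\end{align}
where $\gamma$ and $\gamma'$ are the $(x,x)$ elements of $\eta(A^\dag A+\eta^2)^{-1}$ and $\eta(AA^\dag+\eta^2)^{-1}$, respectively.
For $A=A^T$, these two matrices are complex conjugates of each other, and hence $\gamma'=\gamma>0$.
We can therefore write
\begin{align}
g^{-1}=\begin{pmatrix}\alpha&i(v+\zeta)\\i(v+\zeta^\ast)&\alpha\end{pmatrix}
\end{align}
with $\alpha>0$ and $v=\re V_x$.

By the Schur complement formula, $g^{-1}$ is the block of $\eta+i\cH$ at the site $x$ minus a self-energy that does not contain $v$.
Thus $\alpha$ and $\zeta$ are independent of $v$.
The average of $\gamma$ over $v$ is then at most
\begin{align}
p_{\max}\int_{-\infty}^\infty\frac{\alpha\,dv}{\alpha^2+|v+\zeta|^2}\le\pi p_{\max}.
\end{align}
Averaging over the other variables and over $x$ gives Eq.~\eqref{eqWegner}.

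\section{Derivation of Equation~\eqref{eqFinite}}
\label{appB}

We first bound $\E U_\sigma$ from below.
Let
\begin{align}
\Phi(X,\eta)=\frac1{2L}\ln\det(X^\dag X+\eta^2)
\end{align}
and $Y=(X^\dag X+\eta^2)^{-1}$.
Differentiation gives
\begin{align}
2L\frac{\partial^2\Phi}{\partial X_{ij}\partial X_{ij}^\ast}=(I-XYX^\dag)_{ii}Y_{jj}.
\end{align}
The sum over $i$ and $j$ of the right-hand side is $\eta^2(\tr Y)^2=L^2(\partial_\eta\Phi)^2$.
For $X_t=A+\sqrt t\,G$, the heat equation therefore reads
\begin{align}
\partial_t\E\,\Phi(X_t,\eta)=\tfrac12\E\,(\partial_\eta\Phi)^2.
\end{align}
This is the finite-$L$ form of the Hamilton--Jacobi equation known from Refs.~\cite{Burda14,Ho23}.

Let $\eta(t)$ decrease at a constant speed $v$, from $\eta_0$ at $t=0$ to $\eta_1>0$ at $t=\sigma^2$.
Then
\begin{align}
\frac{d}{dt}\E\,\Phi=\E\left[\tfrac12(\partial_\eta\Phi)^2-v\,\partial_\eta\Phi\right]\ge-\frac{v^2}{2}.
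\end{align}
We integrate over $t$ and let $\eta_1\to0$ by monotone convergence, obtaining $\E U_\sigma\ge\lambda(\eta_0^2)-\eta_0^2/(2\sigma^2)$.
Since $\eta_0$ is arbitrary,
\begin{align}\label{eqB1}
\E U_\sigma\ge\Lambda.
\end{align}

We next use the standard expression for the mean squared determinant.
By the unitary invariance of $G$, we may take $A$ to be diagonal with the elements $\xi_i$, and expand $\det(A+\sigma G)$ in the principal minors of $\sigma G$.
Distinct minors are uncorrelated, and a minor of order $j$ has the mean square $j!\,(\sigma^2/L)^j$.
Writing $j!=\int_0^\infty y^je^{-y}dy$, we find
\begin{align}
\E\,e^{2LU_\sigma}=\int_0^\infty e^{-y}\prod_i\left(\xi_i^2+\frac{\sigma^2y}{L}\right)dy.
\end{align}
With $s=\sigma^2y/L$, the integrand is $\exp\{2L[\lambda(s)-s/(2\sigma^2)]\}\le e^{2L\Lambda}$.
For $y>L$, comparison with its value at $y=L$ improves this bound by the factor $(y/L)^Le^{L-y}$.
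The integral of this factor over $y>L$ is $\sum_{j=0}^L\binom Lj j!/L^j\le L+1$.
Hence
\begin{align}
\E\,e^{2L(U_\sigma-\Lambda)}\le2L+1.
\end{align}

Let $Z=\max(U_\sigma-\Lambda,0)$.
Then $\E e^{2LZ}\le2L+2$, and Jensen's inequality gives $2L\,\E Z\le\ln(2L+2)$.
Finally, Eq.~\eqref{eqB1} implies $\E|U_\sigma-\Lambda|\le2\E Z$, which proves Eq.~\eqref{eqFinite}.

\section{Derivation of Equation~\eqref{eqK}}
\label{appC}

The function $K$ is the lattice Laplacian of $(\ln|\zeta|)/2\pi$ and decays as $|\zeta|^{-4}$.
For $\zeta$ off the lattice, its sum over a square of side $n$ telescopes into differences across the boundary.
Their sum equals the flux of $(\nabla\ln|\zeta|)/2\pi$ through the boundary, namely $1$, up to $O(1/n)$.
This proves the first relation.

For $r<1$, the Fourier series of $\ln|1-re^{i\theta}|$ shows that its root mean square over $\theta$ is at most $\pi r/\sqrt{12}$.
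Inside the unit circle, we also use $\ln|1-\zeta^{-4}|=-4\ln|\zeta|+\ln|1-\zeta^4|$.
The integral in Eq.~\eqref{eqK} is then at most
\begin{align}
&\frac{\pi}{\sqrt{12}}\left(\int_1^\infty\frac{dr}{r^2}+\int_0^1r^6dr\right)-4\int_0^1r^2\ln r\,dr\nonumber\\
&\quad=\frac{8\pi}{7\sqrt{12}}+\frac49<\frac32.
\end{align}

\section{Indistinguishability of $S_+$ and $S_-$}
\label{appD}

We use the following result of Chewi \textit{et al.}~\cite{Chewi24}.
Let $S$ be a real diagonal $L'\times L'$ matrix conjugated by a uniformly random orthogonal matrix.
Suppose that a deterministic adaptive algorithm multiplies $Q'$ real vectors by $S$, where $Q'^2<L'$.
Then its vectors and the results can be simulated exactly in distribution from the vectors $S^lg_i$ with $1\le i\le Q'$ and $0\le l\le Q'$, without other knowledge of $S$.
Here the $g_i$ are independent standard Gaussian vectors.
We cover randomized algorithms by fixing their random numbers, and complex vectors by taking $Q'=2Q$.

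The joint distribution of the vectors $S^lg_i$ is rotationally invariant.
It therefore depends on the spectrum only through the distribution of the inner products $g_i^TS^lg_j$ with $l\le2Q'$.
These form the matrices
\begin{align}
\Gamma_l=\sum_aa^lW_a,
\end{align}
where $a$ runs over the distinct eigenvalues.
The $W_a$ are independent $Q'\times Q'$ Wishart matrices with $L'\nu(a)+O(1)$ degrees of freedom.

Let $L'\to\infty$ with $Q$ fixed.
By the local central limit theorem, $[W_a-L'\nu(a)I]/\sqrt{L'}$ converges in total variation to $\sqrt{\nu(a)}Z_a$, where the $Z_a$ are independent copies of a centered Gaussian symmetric matrix.
Consequently the matrices
\begin{align}
\frac1{\sqrt{L'}}\left[\Gamma_l-L'I\int a^l\,d\nu\right]
\end{align}
converge jointly, in total variation, to a centered Gaussian family.
Its covariances are fixed by the moments of $\nu$ up to order $4Q'=2m$.
Both the centering and the limit are thus the same for $\nu_+$ and $\nu_-$, and the total-variation distance between the two sets of results tends to zero.

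The conclusion extends to any fixed number of independent copies of $S_\pm$, each multiplied $Q$ times, because we can exchange the copies one at a time.

\section{Derivation of Equation~\eqref{eqLow2}}
\label{appE}

We construct matrices of norm at most $2$.
Dividing all energies by $16$ at the end changes only the constant $c$.
Below, $C$ denotes absolute constants.
We first fix a small constant $\theta\le e^{-16}$ and then take $\sigma$ sufficiently small, as the condition $\sigma\le c/\ln(1/\sigma)$ allows.

Let $\sigma\le h\le1/100$ and $n=\lceil5\log_2(1/\sigma)\rceil$, so that $4^{-n}\le\sigma^{10}$.
Choose $M=\lfloor1/(10h)\rfloor^2$ points $z_j$ of a square lattice of spacing $10h$ in the unit disk, and put
\begin{align}
H_\pm=\bigoplus_{j=1}^M\bigl[z_j+\mathcal C(S_\pm^{(j)})\bigr],\qquad p=\frac1{Mn},
\end{align}
with independent copies $S_\pm^{(j)}$.
A multiplication by $H_\pm$ or $H_\pm^\dag$ uses each copy once, so Appendix~\ref{appD} applies.

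Suppose that $p\sigma^2m^2\le\theta$.
By adding idle multiplications, we may also assume that $p\sigma^2m^2\ge\theta/4$.
Then $m$ is of order $\sqrt{\theta n}/(\sigma h)$, and in particular $m\le\sigma^{-3}$.

Diagonalizing the $S_\pm^{(j)}$ splits $z-H_\pm$ unitarily into $n\times n$ blocks $B=w-\mathcal C(a)$, where $w=z-z_j$.
Each singular value of such a block has the weight $p\,\nu_\pm(a)$ in $\omega$.
Because $\mathcal C(a)^n=h^{n-1}aI$, the block has the determinant $w^n-h^{n-1}a$ and the adjugate $\sum_{l=0}^{n-1}w^{n-1-l}\mathcal C(a)^l$.
Different powers occupy different matrix elements, and so the squared Frobenius norm of the adjugate is
\begin{align}\label{eqAdj}
\sum_{l=0}^{n-1}|w|^{2(n-1-l)}h^{2l}\left(n-l+\frac{la^2}{h^2}\right).
\end{align}
We need three cases.

(i) For $|w|\ge4h$, we have $\ln|\det B|=n\ln|w|+O(\sigma^9)$ and $\|B^{-1}\|_F^2\le C(n+a^2/h^2)/|w|^2$.

(ii) For $|w|\le h/4$ and $a\ne0$, we use $|a|\ge1/(2m)$ to obtain $\ln|\det B|=\ln(h^{n-1}|a|)+O(\sigma^7)$ and $\|B^{-1}\|_F^2\le C(m^2+n/h^2)$.

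(iii) For $|w|\le h/4$ and $a=0$, all but one of the singular values are at least $h-|w|\ge3h/4$.
Their product is the operator norm of the adjugate.
It is at least $h^{n-1}$, the modulus of one element, and at most $\frac{16}{15}h^{n-1}$ by Eq.~\eqref{eqAdj}.
The remaining singular value is therefore $\xi_0\le4^{-n}h\le\sigma\sqrt p$.

Let $z$ lie in one of the disks $|z-z_j|\le h/4$ or in one of the annuli $4h\le|z-z_j|\le5h$.
All other centers then belong to case (i).
Let $\omega'$ be $\omega$ with $\xi_0$ removed, if it is present.
The sum of $|w|^{-2}$ over the centers in case (i) is at most $Ch^{-2}\ln(1/h)$.
Using $pn\le Ch^2$ and $\int a^2d\nu_\pm=1/(2m)$, we find
\begin{align}
\int\frac{d\omega'}{\xi^2}&\le Cpm^2+C\left(1+\frac1{mh^2}\right)\ln\frac1h\nonumber\\
&\le\frac{C\theta}{\sigma^2}+\frac{C}{\sqrt\theta}\ln\frac1\sigma\le\frac1{2\sigma^2},
\end{align}
where we used $h\ge\sigma$ and the choice of $\theta$ and $\sigma$.
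We can thus apply Eq.~\eqref{eqAtom}.

In the annuli we have $p_0=0$, and case (i) gives $|\Lambda_--\Lambda_+|=O(\sigma^9)$.
In the disks we have $p_0=p/2$ for $H_+$.
The contributions of the distant centers cancel in the difference up to $O(\sigma^9)$, and the terms $p(n-1)\ln h$ cancel exactly.
Equation~\eqref{eqLogs} then gives
\begin{align}
\Lambda_--\Lambda_+&\ge p\left[\frac14\ln\frac1\theta-2-\ln2-\frac12\ln\frac{16}{15}\right]\nonumber\\
&\quad-O(\sigma^7)\ge p,
\end{align}
because $p\ge\sigma^2/n$.

Finally, choose smooth radial probability densities $f_1$ on $|\zeta|\le1/4$ and $f_2$ on $4\le|\zeta|\le5$.
The total charge of $f_1-f_2$ is zero, so $\nabla^2\psi=f_1-f_2$ has a smooth solution that vanishes for $|\zeta|\ge5$.
The function
\begin{align}
f(z)=h\sum_j\psi\left(\frac{z-z_j}{h}\right)
\end{align}
has a Lipschitz constant at most $C$.
By Eq.~\eqref{eqFinite}, $\int f\,d\rho_\sigma$ converges in probability to $(2\pi)^{-1}\int\Lambda_\pm\nabla^2f\,d^2z$ as $L\to\infty$.
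The two limits differ by at least
\begin{align}
\frac{hM}{2\pi}\bigl[p-O(\sigma^9)\bigr]\ge\frac{h}{4\pi n}.
\end{align}

Take $h$ to be a sufficiently large constant times $n\varepsilon$.
This is compatible with $\sigma\le h\le1/100$ in the stated range of $\varepsilon$.
An estimate of $\rho_\sigma$ to accuracy $\varepsilon$ would then distinguish $H_+$ from $H_-$, which is impossible.
We conclude that $p\sigma^2m^2>\theta$.
Hence $Q$ is at least a constant times $\sqrt n/(\sigma h)$, or $1/(\sigma\varepsilon\sqrt n)$, which is Eq.~\eqref{eqLow2}.

\end{document}
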